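\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eng}{\mathcal E}
\newcommand{\Li}{\mathcal L^{-1}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp heat kernel gradient estimates\\ for the Vicsek set and all measured trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound, with the optimal constant, the logarithmic gradient of the heat kernel on any proper real tree carrying any Radon measure of full support. For doubling measures this yields a Li--Yau inequality with sharp leading term. On the Vicsek set we obtain two-sided off-diagonal bounds for the gradient and for the Hodge kernel, and the exact range of the $L^p$ gradient estimate.
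\end{abstract}

\tableofcontents

\section{Introduction}

On a complete $n$-dimensional manifold with non-negative Ricci curvature, positive solutions of the heat equation satisfy the inequality of Li and Yau \cite{LY},
\begin{equation}\label{LYintro}
|\nabla\log u|^2\le\partial_t\log u+\frac n{2t},
\end{equation}
and the heat kernel satisfies $|\nabla_y\log p_t(x,y)|\le C(t^{-1/2}+d(x,y)/t)$, see \cite{Ko}. Both estimates compare the gradient of a solution with the solution itself, at the same time and place.

Less is known on fractals. The unbounded Vicsek set, with its geodesic distance $d$ and Hausdorff measure $\mu$, is an Ahlfors regular real tree of dimension $d_h=\log5/\log3$. With $d_w=d_h+1$, its heat kernel is bounded above and below by expressions of the form
\begin{equation}\label{HK}
c_1t^{-d_h/d_w}\exp\Bigl(-c_2\bigl(d(x,y)^{d_w}/t\bigr)^{\frac1{d_w-1}}\Bigr),
\end{equation}
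see \cite{Ba,FHK}. There is no carr\'e du champ, but functions can be differentiated along the skeleton $\mathcal S$ with respect to the length measure $\nu$. Following work of Devyver, Russ and M.~Yang \cite{DRY} on cable systems, Baudoin and Chen \cite[Theorem 1.1]{BC} proved that
\begin{equation}\label{BCintro}
|\partial_yp_t(x,y)|\le Ct^{-1/d_w}p_{ct}(x,y).
\end{equation}
Gao and M.~Yang \cite{GY} then derived estimates of this form from two-sided heat kernel bounds on strongly recurrent spaces. See \cite{BCY,BCC1} for local trees with controlled volume growth, and \cite{BCC2} for the question on Riesz transforms raised in \cite{BC}. Recently Baudoin and G.~Yang \cite{BY} obtained Li--Yau and logarithmic gradient inequalities, up to multiplicative constants, on Dirichlet spaces with a carr\'e du champ. Their theory covers trees of linear volume growth, but not the Vicsek set.

The estimate \eqref{BCintro} has three limitations. Replacing $t$ by $ct$ costs an exponentially large factor far from the diagonal. The right side ignores the position of $y$ in the tree, and is not even $\nu$-integrable. Finally, the proofs need volume and heat kernel bounds. Our aim is to remove all three.

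Let $(X,d)$ be any proper real tree and $\mu$ any Radon measure with full support. We call $(X,d,\mu)$ a \emph{measured tree}. Let $p_t$ be the heat kernel of the form $\int|\partial f|^2d\nu$ on $L^2(X,\mu)$ and let $g_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$. A \emph{branch at $y$} is a connected component $T$ of $X\setminus\{y\}$. We write $\partial_T$ for the one-sided derivative at $y$ in the direction of $T$, and set
\begin{equation}\label{defpsi}
\psi_T(\lambda)=\min\Bigl\{\int_T|\partial f|^2d\nu+\lambda\int_T|f|^2d\mu:\ f\in W^{1,2}(X),\ f(y)=1\Bigr\}.
\end{equation}
A point is \emph{regular} if it has exactly two branches and is not an atom of $\mu$. All but countably many points of $\mathcal S$ are regular. To $t>0$ and $x,y\in X$ we attach two numbers,
\begin{equation}\label{deflambda}
\lambda=\lambda(t,x,y)=\operatorname*{arg\,min}_{\alpha>0}\frac{e^{\alpha t}g_\alpha(x,y)}{\alpha},
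\qquad M=1+\lambda^2\,\partial_\alpha^2\log g_\alpha(x,y)\big|_{\alpha=\lambda}.
\end{equation}
Our main result, proved in Section \ref{sec:main}, needs no further assumption on $X$ or $\mu$.

\begin{theorem}\label{main}
On every measured tree, for all $t>0$, $x,y\in X$ and every branch $T$ at $y$, we have $p_t(x,y)>0$ and
\begin{equation}\label{upper}
-\partial_T\log p_t(x,y)\le\psi_T(\lambda),\qquad\partial_t\log p_t(x,y)\le\lambda.
\end{equation}
In particular, at every regular point $y$,
\begin{equation}\label{upperabs}
|\partial_yp_t(x,y)|\le\frac{p_t(x,y)}{g_\lambda(y,y)}.
\end{equation}
Moreover, there is an absolute constant $C_0$ such that, if $M\ge C_0$ and $x\notin T$, then
\begin{equation}\label{lower}
-\partial_T\log p_t(x,y)\ge\Bigl(1-\frac{C_0}M\Bigr)\psi_T(\lambda),\qquad
\partial_t\log p_t(x,y)\ge\Bigl(1-\frac{C_0}M\Bigr)\lambda.
\end{equation}
\end{theorem}

For instance, on the real line with $d=|x-y|$, the first inequality reads $d/(2t)\le\sqrt\lambda=(d+\sqrt{d^2+24t})/(4t)$. If $\mu$ is doubling and $x\ne y$, then $M\to\infty$ as $t\to0$. Hence the constant $1$ in \eqref{upper} is optimal on each doubling tree. On these trees we deduce the following analogue of \eqref{LYintro}, in which $\psi_T$ takes the place of the square root.

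\begin{theorem}\label{LiYau}
Assume that $\mu$ is doubling. There is a constant $A$, depending only on the doubling constant, with the following property. If $u(t,\cdot)=p_t(x,\cdot)$, or $u(t,\cdot)=P_tf$ with $f\in L^2(X,\mu)$ non-negative and non-zero, then $\partial_t\log u+A/t>0$ and
\begin{equation}\label{LYtree}
-\partial_T\log u(t,y)\le\psi_T\Bigl(\partial_t\log u(t,y)+\frac At\Bigr)
\end{equation}
for all $t>0$, $y\in X$ and all branches $T$ at $y$. For $u=p_t(x,\cdot)$ with $x\notin T\cup\{y\}$, the ratio of the two sides tends to $1$ as $t\to0$.
\end{theorem}

On the Vicsek set all these quantities can be estimated. For a regular point $y$, let $m(y)$ be the smaller of the $\mu$-measures of its two branches, and put
\[
\kappa=\frac1t+\Bigl(\frac{d(x,y)}t\Bigr)^{\frac{d_w}{d_w-1}}.
\]

\begin{theorem}\label{Vicsek}
On the unbounded Vicsek set, for all $t>0$, $x\in X$ and regular $y$,
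\begin{equation}\label{Vbound}
|\partial_yp_t(x,y)|\le C\min\bigl\{\kappa\,m(y),\kappa^{1/d_w}\bigr\}\,p_t(x,y).
\end{equation}
The reverse inequality holds, with another constant, whenever $d(x,y)^{d_w}\ge Ct$. Furthermore,
\begin{equation}\label{VLp}
\int_{\mathcal S}|\partial_yp_t(x,y)|^p\,d\nu(y)\simeq t^{1/d_w-p}\qquad\text{if }p>1-\frac1{d_h},
\end{equation}
and the integral is infinite if $0<p\le1-1/d_h$.
\end{theorem}

By \eqref{HK}, the bound \eqref{Vbound} implies \eqref{BCintro}. The upper bound in \eqref{VLp} was proved for $p\ge1$ in \cite[Theorem 1.2]{BC} by a separate argument; here it follows by integrating the pointwise bound. The restriction in the pointwise lower bounds is necessary, because the gradient can vanish when $t\simeq d(x,y)^{d_w}$ (Remark \ref{vanish}). In the last section we also sharpen the bound of \cite{BC} on the Hodge heat kernel and treat the compact Vicsek set.

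The proof starts from the fact that, on a tree, $-\log g_z(x,y)$ is a Pick function of $z$. The main step is Lemma \ref{key}. Roughly, it says that a probability density whose Laplace exponent is a Pick function decreases to the right of its mean. The method is specific to trees, and does not apply to the spaces with loops considered in \cite{GY,BY}.

\paragraph{Notations:} The positive constants $c,C$ may change at each occurrence, and $a\simeq b$ means $ca\le b\le Ca$. Unless stated otherwise, constants are absolute in Sections 2 and 3, and depend only on the doubling constant in Section 4. In \eqref{VLp} they depend on $p$. On kernels, $\partial_T$ acts in the second variable.

\section{Preliminaries}

\subsection{Measured trees, weak gradients}

Let $(X,d,\mu)$ be a measured tree with more than one point. We write $[x,y]$ for the arc from $x$ to $y$, $B(x,r)$ for the open ball, and $V(x,r)=\mu(B(x,r))$. The skeleton $\mathcal S$ is the union of the open arcs. We orient it away from a fixed root. The space $W^{1,2}(X)$ consists of the continuous $f\in L^2(X,\mu)$ which are absolutely continuous on arcs and whose derivative $\partial f$ is in $L^2(\mathcal S,\nu)$, see \cite{AEW,BC}. Functions may be complex valued, and we use the bilinear forms
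\[
\eng(f,\phi)=\int_{\mathcal S}\partial f\,\partial\phi\,d\nu,\qquad
\eng_z(f,\phi)=\eng(f,\phi)+z\int_Xf\phi\,d\mu .
\]
A superscript $T$ indicates that the integrals are restricted to $T$. Since
\begin{equation}\label{holder}
|f(x)-f(y)|^2\le d(x,y)\int_{[x,y]}|\partial f|^2d\nu,
\end{equation}
$W^{1,2}(X)$ is a Hilbert space on which point evaluations are continuous.

We shall use the following cutoff functions. Given $y\in X$ and $r>0$, let $z_1,\dots,z_n$ be the distinct midpoints of the arcs $[y,w]$ of length $r$, and choose a corresponding endpoint $w_i$ for each. The balls $B(w_i,r/2)$ are disjoint. So $n$ is finite, and if $\mu$ is doubling then $n$ is bounded in terms of the doubling constant. Let $\Pi$ be the nearest point projection onto $Y_{y,r}=\{y\}\cup\bigcup_i[y,z_i]$, and let $\phi_{y,r}=1-2d(y,\Pi(\cdot))/r$. Then
\begin{equation}\label{cutoff}
0\le\phi_{y,r}\le1_{B(y,r)},\quad\phi_{y,r}(y)=1,\quad\nu(Y_{y,r})\le nr/2,\quad\eng(\phi_{y,r},\phi_{y,r})\le2n/r.
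\end{equation}
By the Stone--Weierstrass theorem $W^{1,2}(X)$ is dense in $L^2(X,\mu)$, so $\eng$ is a Dirichlet form. Let $\Delta$ be its generator and $P_t=e^{t\Delta}$.

If $T$ is a branch at $y$, any two unit speed geodesics $\gamma$ from $y$ into $T$ agree initially. We set $\partial_Tf(y)=\lim_{s\downarrow0}(f(\gamma(s))-f(y))/s$ when the limit exists.

\begin{lemma}\label{green}
Let $f\in W^{1,2}(X)$, $v\in L^2(X,\mu)$, $x\in X$ and $\xi\in\mathbb C$ satisfy $\eng(f,\phi)=\xi\phi(x)+\int v\phi\,d\mu$ for all $\phi\in W^{1,2}(X)$. Then $\partial_Tf(y)$ exists for every $y$ and every branch $T$ at $y$, and
\[
\phi(y)\,\partial_Tf(y)=\xi1_T(x)\phi(x)+\int_Tv\phi\,d\mu-\eng^T(f,\phi),\qquad\phi\in W^{1,2}(X).
\]
\end{lemma}

\begin{proof}
Let $\Pi_s$ be the projection onto $[y,\gamma(s)]$ and $\chi_s=d(y,\Pi_s(\cdot))/s$. Then $0\le\chi_s\le1$ and $\chi_s\to1_T$ pointwise as $s\downarrow0$. Testing with $\chi_s\phi$ gives
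\[
\frac1s\int_0^s(f\circ\gamma)'\,(\phi\circ\gamma)\,dr
=\xi\chi_s(x)\phi(x)+\int\chi_sv\phi\,d\mu-\int\chi_s\,\partial f\,\partial\phi\,d\nu.
\]
The left side differs from $\phi(y)(f(\gamma(s))-f(y))/s$ by at most $\|(f\circ\gamma)'\|_{L^2(0,s)}\|(\phi\circ\gamma)'\|_{L^2(0,s)}$, which tends to $0$. We conclude by dominated convergence, taking first $\phi=\phi_{y,1}$ to get the existence of the limit.
\end{proof}

In particular $f\mapsto\partial_Tf(y)$ is continuous on $\dom\Delta$ for the graph norm. If $f\in\dom\Delta$ and $y$ is regular with branches $T,T'$, adding the two formulas gives $\partial_Tf(y)=-\partial_{T'}f(y)$. Thus $\partial f(y)$ exists at every regular point. Taking $\phi=1$ on $T\cup\{y\}$, we also get
\begin{equation}\label{flux}
\partial_Tf(y)=-\int_T\Delta f\,d\mu\qquad\text{if }f\in\dom\Delta\text{ and }\mu(T)<\infty.
\end{equation}

\subsection{Resolvent kernel, heat kernel}

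Let $\Omega=\mathbb C\setminus(-\infty,0]$. Define $k_x\in W^{1,2}(X)$ by $\eng_1(k_x,\phi)=\phi(x)$ for all $\phi$; by \eqref{holder} it depends continuously on $x$. The heat and resolvent kernels are
\[
p_t(x,\cdot)=(1-\Delta)P_tk_x,\qquad g_z(x,\cdot)=k_x+(1-z)(z-\Delta)^{-1}k_x,\quad z\in\Omega.
\]
They satisfy $P_tf(x)=\int p_t(x,\cdot)f\,d\mu$ and $\eng_z(g_z(x,\cdot),\phi)=\phi(x)$. By the spectral theorem both are symmetric and jointly continuous, $p_t$ is analytic in $t>0$, and $g_\alpha=\int_0^\infty e^{-\alpha t}p_t\,dt$ for $\alpha>0$. The Markov property gives $p_t\ge0$. If $\alpha t\ge1$, then $a(a+\alpha)e^{-at}\le\alpha^2$ for all $a\ge0$. The spectral theorem and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{spectral}
|\partial_tp_t(x,y)|\le\alpha^2\sqrt{g_\alpha(x,x)g_\alpha(y,y)},\qquad\alpha\ge1/t.
\end{equation}

For $\alpha>0$ let $\Gamma_\alpha=\{\alpha(1+re^{\pm2\pi i/3}):r\ge0\}$, oriented upwards. Suppose that $\Phi$ is holomorphic on $\Omega$ and $|\Phi(z)|\le e^{o(|z|)}$ at infinity in each sector $|\arg z|\le\theta<\pi$. We put
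\[
\Li[\Phi](t)=\frac1{2\pi i}\int_{\Gamma_\alpha}e^{tz}\Phi(z)\,dz,\qquad t>0.
\]
This does not depend on $\alpha$. Also $\Li[\Phi]'=\Li[z\Phi]$ and $\Li[1]=0$. The Dunford formula gives $p_t(x,\cdot)=\Li[g_z(x,\cdot)-k_x](t)$, with convergence in the graph norm of $\Delta$. Consequently
\begin{equation}\label{dunford}
p_t(x,y)=\Li[g_z(x,y)](t),\qquad\partial_Tp_t(x,y)=\Li[\partial_Tg_z(x,y)](t).
\end{equation}

\subsection{Pick functions, Weyl functions of the branches}

Let $\mathcal P$ be the cone of holomorphic functions on $\Omega$ which are real on $(0,\infty)$ and have non-negative imaginary part in the upper half-plane. By Nevanlinna's theorem (see \cite[Chapter 6]{SSV}), for each $\Theta\in\mathcal P$ there are $b\ge0$ and a positive measure $\sigma$ on $[0,\infty)$ with $\int(1+a)^{-2}\sigma(da)<\infty$ such that
\begin{equation}\label{nev}
\frac{\Theta(z)-\Theta(\zeta)}{z-\zeta}=b+\int\frac{\sigma(da)}{(a+z)(a+\zeta)},\qquad z,\zeta\in\Omega.
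\end{equation}
Hence $\Theta(z)=bz+o(|z|)$ in sectors. On $(0,\infty)$, $\Theta$ is non-decreasing and concave, $|\Theta''|$ is non-increasing, and $\alpha|\Theta''(\alpha)|\le2\Theta'(\alpha)$. We denote by $\mathcal P_0$ the subcone where $b=0$.

A \emph{complete Bernstein function} is a $\psi\in\mathcal P$ which is non-negative on $(0,\infty)$. By concavity, $\alpha\psi'(\alpha)\le\psi(\alpha)$. If $\psi\not\equiv0$, then $\psi(\Omega)\subset\Omega$ and $\log\psi\in\mathcal P_0$.

The next proposition is classical for Krein strings and for trees with discrete branching, see \cite[Chapter 15]{SSV} and \cite{ASW}. We give a proof that applies to all measured trees.

\begin{proposition}\label{weyl}
Let $x,y\in X$ and let $T$ be a branch at $y$.
\begin{enumerate}
\item[(i)] $\psi_T$ and $z\mapsto1/g_z(y,y)$ are non-zero complete Bernstein functions, and for $\alpha>0$
\[
\psi_T(\alpha)\le1/g_\alpha(y,y)=\min\{\eng_\alpha(f,\bar f):f(y)=1\}.
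\]
\item[(ii)] $\partial_Tg_z(x,y)=-\psi_T(z)g_z(x,y)+1_T(x)\,g_z(x,y)/g_z(y,y)$.
\item[(iii)] For $w\in[x,y)$ let $T(w)$ be the branch at $w$ containing $y$. Then
\begin{equation}\label{product}
g_z(x,y)=g_z(x,x)e^{-\Lambda_{x,y}(z)},\qquad\Lambda_{x,y}(z)=\int_{[x,y]}\psi_{T(w)}(z)\,d\nu(w),
\end{equation}
and $\Lambda_{x,y}$ is a complete Bernstein function in $\mathcal P_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $f=g_z(y,\cdot)\ne0$ we have $\overline{g_z(y,y)}=\eng(f,\bar f)+z\|f\|_2^2\ne0$. Let $\varphi_z=f/g_z(y,y)$, and for the moment define $\psi_T(z)=-\partial_T\varphi_z(y)$. This is holomorphic on $\Omega$, and Lemma \ref{green} gives
\begin{equation}\label{EL}
\eng_z^T(\varphi_z,\phi)=\psi_T(z)\phi(y),\qquad\phi\in W^{1,2}(X).
\end{equation}
The choice $\phi=\bar\varphi_z$ yields $\psi_T(z)=\int_T|\partial\varphi_z|^2d\nu+z\int_T|\varphi_z|^2d\mu$. So $\psi_T$ is a non-zero complete Bernstein function. For $z>0$, \eqref{EL} is the Euler--Lagrange equation of \eqref{defpsi}, so the two definitions agree. The same argument applies to $\eng_z(\varphi_z,\phi)=\phi(y)/g_z(y,y)$, and (i) follows.

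For (ii), Lemma \ref{green} gives $\partial_Tg_z(x,y)=1_T(x)\varphi_z(x)-\eng_z^T(g_z(x,\cdot),\varphi_z)$, and we use \eqref{EL}.

For (iii), the function $w\mapsto\psi_{T(w)}(z)$ is measurable, being a limit of continuous difference quotients. It is bounded for $z=1$ by (i), hence locally uniformly in $z$ by \eqref{nev}. So $\Lambda_{x,y}$ is a complete Bernstein function. By (ii), the absolutely continuous function $w\mapsto g_z(x,w)$ has derivative $-\psi_{T(w)}(z)g_z(x,w)$ along $[x,y]$. This proves \eqref{product}.

In particular $g_1(x,y)>0$. The analytic function $t\mapsto p_t(x,y)\ge0$ therefore does not vanish identically, and $g_\alpha(x,y)\ge c_\varepsilon e^{-\varepsilon\alpha}$ for each $\varepsilon>0$, where $c_\varepsilon=\int_0^\varepsilon p_t(x,y)dt>0$. Thus $\Lambda_{x,y}(\alpha)=o(\alpha)$ as $\alpha\to\infty$.
\end{proof}

It follows that $g_z(x,y)/z=e^{-\Theta_{x,y}(z)}$, where
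\[
\Theta_{x,y}(z)=\log z+\log\frac1{g_z(x,x)}+\Lambda_{x,y}(z)
\]
is a sum of three elements of $\mathcal P_0$. Its derivative decreases strictly from $\infty$ to $0$ on $(0,\infty)$. So the minimizer in \eqref{deflambda} exists and is unique, and
\begin{equation}\label{saddle}
\Theta_{x,y}'(\lambda)=t,\qquad M=\lambda^2|\Theta_{x,y}''(\lambda)|.
\end{equation}
The properties of $\mathcal P$ and of complete Bernstein functions recalled above give
\begin{equation}\label{basic}
1\le\lambda t\le2+\Lambda_{x,y}(\lambda),\qquad1+\lambda^2|\Lambda_{x,y}''(\lambda)|\le M\le2\lambda t.
\end{equation}

\section{Heat kernel gradient bounds}\label{sec:main}

\subsection{A monotonicity lemma}

We move the contour $\Gamma_\alpha$ to a path of steepest descent, as in Zolotarev's representation of the stable densities \cite{Zo}. For a Pick function this path is the graph used by Biane \cite{Bi} to study free convolution with the semicircle law.

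\begin{lemma}\label{key}
Let $\Theta\in\mathcal P_0$ and $F=\Li[e^{-\Theta}]$. Then $F\ge0$, and for $\alpha,t>0$,
\[
\Theta'(\alpha)\le t\quad\Longrightarrow\quad F'(t)\le\alpha F(t).
\]
\end{lemma}

\begin{proof}
By continuity in $t$, and since $\Theta'(\infty)=0$, it is enough to prove both inequalities when $\Theta'(\alpha)<t$. This condition is preserved if we add $\varepsilon\sqrt z$ to $\Theta$ with $\varepsilon$ small. The corresponding values of $F(t)$ and $F'(t)$ converge as $\varepsilon\to0$, because $|e^{-\varepsilon\sqrt z}|\le1$. So we may assume that $\sigma(da)\ge\frac\varepsilon\pi\sqrt a\,da$ in \eqref{nev}. Then $\Theta'(0+)=\infty$, and $\Theta'(\alpha_0)=t$ for some $\alpha_0\in(0,\alpha)$. It suffices to show that $F(t)\ge0$ and $F'(t)\le\alpha_0F(t)$.

\emph{The path.} Let $h(z)=tz-\Theta(z)$. By \eqref{nev} with $\zeta=\bar z$, for $v>0$,
\[
\Im h(u+iv)=v\bigl(t-J(u,v)\bigr),\qquad J(u,v)=\int\frac{\sigma(da)}{(a+u)^2+v^2}.
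\]
We have $\partial_vJ<0$ and $J(u,\infty)=0$. Also $J(u,0+)=\Theta'(u)>t$ for $0<u<\alpha_0$, and $J(u,0+)=\infty$ for $u\le0$. Thus $J(u,v(u))=t$ defines a smooth positive function $v$ on $(-\infty,\alpha_0)$. Since $J(\alpha_0,v)<t$ for $v>0$, the curve $z(u)=u+iv(u)$ tends to $\alpha_0$ as $u\uparrow\alpha_0$. It is rectifiable near this point, which is a non-degenerate critical point of $h$.

The function $\ell(u)=h(z(u))$ is real, and $h'(z(u))=\ell'(u)/(1+iv'(u))$. Taking real parts and using the Cauchy--Riemann equations, we find on the curve
\[
\frac{\ell'(u)}{1+v'(u)^2}=\Re h'=\partial_v\Im h=-v\,\partial_vJ>0.
\]
Hence $\ell'>0$.

\emph{The deformation.} From $5((a-R)^2+R^2)\ge(a+R)^2$ we get $J(-R,R)\le5\Theta'(R)\to0$. So $v(-R)<R$ for large $R$. On the vertical segment from $z(-R)$ up to $\Gamma_{\alpha_0}$ we have $J\le t$ and $|z|=O(R)$. There, \eqref{nev} and the Cauchy--Schwarz inequality give
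\[
|\Theta(z)-\Theta(R)|\le|z-R|\sqrt{t\,\Theta'(R)}=o(R).
\]
Thus $\Re h=-tR+o(R)$ uniformly on the segment. By Cauchy's theorem, when integrating $e^h$ times a polynomial we may replace the upper half of $\Gamma_{\alpha_0}$ by the curve $z(u)$, run from $u=\alpha_0$ to $u=-\infty$.

\emph{The signs.} By conjugation symmetry and integration by parts, for $n=1,2$,
\begin{align*}
\Li\bigl[n(z-\alpha_0)^{n-1}e^{-\Theta}\bigr](t)
&=-\frac1\pi\int_{-\infty}^{\alpha_0}e^{\ell(u)}\frac d{du}\Im\bigl[(z(u)-\alpha_0)^n\bigr]\,du\\
&=\frac1\pi\int_{-\infty}^{\alpha_0}\Im\bigl[(z(u)-\alpha_0)^n\bigr]\,\ell'(u)e^{\ell(u)}\,du.
\end{align*}
The boundary terms vanish by the two previous steps. Therefore
\[
F(t)=\frac1\pi\int_{-\infty}^{\alpha_0}v\,\ell'e^\ell\,du\ge0,\qquad
\alpha_0F(t)-F'(t)=\frac1\pi\int_{-\infty}^{\alpha_0}(\alpha_0-u)\,v\,\ell'e^\ell\,du\ge0.\qedhere
\]
\end{proof}

\subsection{The upper bound}

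\begin{proof}[Proof of Theorem \ref{main}, first part]
Fix $t,x,y$, and write $p_s=p_s(x,y)$ and $g_z=g_z(x,y)$. Then $g_z=e^{-\Theta(z)}$ with $\Theta=\Theta_{x,y}-\log z\in\mathcal P_0$, and $\Theta'(\lambda)=t-1/\lambda$. By Lemma \ref{key},
\[
\partial_sp_s\le\lambda p_s\qquad\text{for all }s\ge t.
\]
If $p_t$ were zero, $p_s$ would vanish for $s\ge t$, hence for all $s$ by analyticity. This contradicts $g_1>0$. So $p_t>0$ and the second inequality in \eqref{upper} holds.

For $a\ge0$ let $F_a=\Li[g_z/(a+z)]$. The function $\Theta(z)+\log(a+z)$ belongs to $\mathcal P_0$, and its derivative at $\lambda$ is
\[
t-\frac1\lambda+\frac1{a+\lambda}\le t.
\]
Hence $F_a'(t)\le\lambda F_a(t)$ for every $a\ge0$. This is the reason for the factor $1/\alpha$ in \eqref{deflambda}.

Let $(b,\sigma)$ represent $\psi_T$ as in \eqref{nev}. By \eqref{dunford} and Proposition \ref{weyl},
\begin{align*}
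\psi_T(\lambda)p_t+\partial_Tp_t
&=\Li\bigl[(\psi_T(\lambda)-\psi_T(z))g_z\bigr](t)+1_T(x)\Li[e^{-\Lambda_{y,x}}](t)\\
&=b(\lambda p_t-\partial_tp_t)+\int\frac{\lambda F_a(t)-F_a'(t)}{a+\lambda}\,\sigma(da)+1_T(x)\Li[e^{-\Lambda_{y,x}}](t).
\end{align*}
Fubini's theorem applies because $|a+z|\ge(a+\lambda)/2$ on $\Gamma_\lambda$. All three terms are non-negative, the last one by Lemma \ref{key} again. This proves \eqref{upper}. At a regular point, we apply it to both branches and use Proposition \ref{weyl}(i) to get \eqref{upperabs}.
\end{proof}

As a first consequence, an on-diagonal lower bound by itself gives an explicit logarithmic gradient estimate.

\begin{corollary}
Let $\beta>1$, $c_0>0$, and let $y$ be regular. If $p_s(w,w)\ge c_0s^{1/\beta-1}$ for $0<s\le t$ and $w\in[x,y]$, then
\[
|\partial_y\log p_t(x,y)|\le C(\beta,c_0)\Bigl(t^{-1/\beta}+\bigl(d(x,y)/t\bigr)^{\frac1{\beta-1}}\Bigr).
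\]
\end{corollary}

\begin{proof}
Since $1/\lambda\le t$, integration over $0<s<1/\lambda$ gives $1/g_\lambda(w,w)\le C\lambda^{1/\beta}$ on $[x,y]$. By \eqref{basic} and Proposition \ref{weyl}, $\lambda t\le2+Cd(x,y)\lambda^{1/\beta}$. So $\lambda^{1/\beta}$ is bounded by the right side of the claim, and \eqref{upperabs} applies.
\end{proof}

\subsection{The lower bound}

We use the saddle point method, which goes back to Daniels \cite{Da} for probability densities; see \cite{GLT,AST} for subordinators. What matters here is that the error depends on $M$ only. Set
\[
E=\frac{e^{\lambda t}g_\lambda(x,y)}{\sqrt{2\pi M}}.
\]

\begin{lemma}\label{SP}
For all complete Bernstein functions $\psi_1,\psi_2$, and all $t,x,y$,
\[
\Li\Bigl[\psi_1(z)\psi_2(z)\frac{g_z(x,y)}z\Bigr](t)=\psi_1(\lambda)\psi_2(\lambda)\,E\,\bigl(1+O(1/M)\bigr),
\]
with an absolute implicit constant.
\end{lemma}

\begin{proof}
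We may assume $\psi_i(\lambda)=1$. Put $z=\lambda(1+w)$ and $\Phi(w)=\psi_1(z)\psi_2(z)$. If $|w|\le1/2$ or $\arg w=\pm2\pi/3$, then $|1+\theta w|\ge1/2$ for $\theta\in[0,1]$, and so $|a+z|\ge(a+\lambda)/2$ for $a\ge0$. For such $w$, \eqref{nev} gives $|\psi_i(z)-1|\le2|w|\lambda\psi_i'(\lambda)\le2|w|$. Hence $|\Phi(w)|\le(1+2|w|)^2$. By Cauchy's estimates and the maximum principle, $\Phi(w)=1+c_1w+O(|w|^2)$ for $|w|\le1/2$, with $c_1=O(1)$.

Let $h(z)=tz-\Theta_{x,y}(z)$ and let $\sigma$ represent $\Theta_{x,y}$. By \eqref{nev} and \eqref{saddle},
\[
H(w):=h(z)-h(\lambda)=\int\frac{(z-\lambda)^2\,\sigma(da)}{(a+\lambda)^2(a+z)}=\frac M2\int\frac{w^2}{1+\theta w}\,\omega(d\theta).
\]
Here $\omega$ is the probability measure on $(0,1]$ obtained from $2\lambda^2M^{-1}(a+\lambda)^{-3}\sigma(da)$ by the change of variable $\theta=\lambda/(a+\lambda)$. On the rays $w=re^{\pm2\pi i/3}$,
\[
\Re\frac{w^2}{1+\theta w}=-\frac{r^2(1+\theta r)}{2(1-\theta r+\theta^2r^2)}\le-\frac{r^2}{2(1+r)}.
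\]
Thus the real parts of both $H(w)$ and $Mw^2/2$ are at most $-Mr^2/6$ for $r\le1/2$, and at most $-Mr/12$ for $r\ge1/2$. Also $H(w)=Mw^2/2+c_3w^3+O(Mr^4)$ with $c_3=O(M)$. Taylor's formula for the exponential now shows that
\[
\bigl|\Phi e^H-(1+c_1w+c_3w^3)e^{Mw^2/2}\bigr|\le
\begin{cases}
C(r^2+Mr^4+M^2r^6)e^{-Mr^2/6},&r\le1/2,\\
CMr^3e^{-Mr/12},&r\ge1/2.
\end{cases}
\]
Since $M\ge1$, the right side has integral $O(M^{-3/2})$. For the Gaussian term, we rotate the rays to the imaginary axis, where the odd powers integrate to zero. Hence
\[
\frac1{2\pi i}\int\Phi(w)e^{H(w)}dw=(2\pi M)^{-1/2}+O(M^{-3/2}).
\]
It remains to multiply by $\lambda e^{h(\lambda)}=e^{\lambda t}g_\lambda(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, second part]
Take $\psi_1(z)=z$, and successively $\psi_2=1$, $z$ and $\psi_T$. By \eqref{dunford} and Proposition \ref{weyl}(ii),
\begin{equation}\label{asymp}
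\begin{gathered}
p_t(x,y)=\lambda E\bigl(1+O(1/M)\bigr),\qquad\partial_tp_t(x,y)=\lambda^2E\bigl(1+O(1/M)\bigr),\\
-\partial_Tp_t(x,y)=\psi_T(\lambda)\,\lambda E\bigl(1+O(1/M)\bigr)\quad\text{if }x\notin T.
\end{gathered}
\end{equation}
When $M$ exceeds an absolute constant we may divide by the first formula, and \eqref{lower} follows.
\end{proof}

\section{Doubling trees and the Li--Yau inequality}

In this section $\mu$ is doubling, that is, $V(x,2r)\le DV(x,r)$ for all $x\in X$ and $r>0$. The tree may be bounded or not, and the volume growth may depend on the point.

\subsection{Estimates of the parameters}

For $\alpha>0$ define $\rho_\alpha(x)$ as the solution $\rho$ of
\[
\int_X(\rho-d(x,w))_+\,d\mu(w)=\frac1\alpha.
\]
Then $\rho_\alpha$ is $1$-Lipschitz in $x$, decreases in $\alpha$, and $\alpha V(x,\rho_\alpha(x))\simeq1/\rho_\alpha(x)$. Since $X$ is connected, doubling implies $V(x,R)\ge c(R/r)^cV(x,r)$ for $r\le R<2\operatorname{diam}X$, see \cite[Chapter 3]{BB}. Doubling and this reverse inequality give $\delta>0$ such that, for $L\ge1$,
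\begin{equation}\label{scale}
\frac{\rho_\alpha(x)}{\rho_{L\alpha}(x)}\ge cL^\delta,\qquad\text{and}\qquad
\frac{\rho_\alpha(x)}{\rho_{L\alpha}(x)}\le CL^{1-\delta}\quad\text{if }\rho_\alpha(x)<2\operatorname{diam}X.
\end{equation}

\begin{lemma}\label{psiest}
Let $T$ be a branch at $y$ and $\rho=\rho_\alpha(y)$. Then
\[
g_\alpha(y,y)\simeq\rho,\qquad\psi_T(\alpha)\simeq\min\{\alpha\mu(T),1/\rho\}.
\]
If $T\not\subset B(y,\rho/3)$, then $\psi_T(\alpha)\simeq1/\rho$.
\end{lemma}

\begin{proof}
The test function $\phi_{y,\rho}$ gives $\psi_T(\alpha)\le1/g_\alpha(y,y)\le C/\rho$. If $\mu(T)<\infty$, a test function equal to $1$ on $T$ gives $\psi_T(\alpha)\le\alpha\mu(T)$.

Conversely, let $f(y)=1$. By \eqref{holder}, either $|f|\ge1/2$ on $T\cap B(y,\rho)$ or $\int_T|\partial f|^2d\nu\ge1/(4\rho)$. Hence
\[
4\psi_T(\alpha)\ge\min\{\alpha\mu(T\cap B(y,\rho)),1/\rho\}.
\]
The same argument on $X$ gives $1/g_\alpha(y,y)\ge c/\rho$. If $T\subset B(y,\rho/3)$ we are done. Otherwise $T\cap B(y,\rho)$ contains a ball of radius $\rho/3$, so its measure is at least $cV(y,\rho)\ge c/(\alpha\rho)$.
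\end{proof}

\begin{lemma}\label{param}
Let $N(\alpha)=\int_{[x,y]}\rho_\alpha^{-1}d\nu$. For all $t,x,y$,
\[
M\simeq\lambda t\simeq1+N(\lambda).
\]
In particular $M\to\infty$ as $t\to0$ if $x\ne y$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_{x,y}$. The points $w\in[x,y]$ with $d(w,y)\le\rho_\alpha(y)/2$ contribute at most $1$ to $N(\alpha)$. The other points satisfy $\rho_\alpha(w)\le3d(w,y)$, so that $\psi_{T(w)}(\alpha)\simeq1/\rho_\alpha(w)$ by Lemma \ref{psiest}. Therefore
\[
c(N(\alpha)-1)\le\Lambda(\alpha)\le CN(\alpha),\qquad\alpha>0.
\]
In view of \eqref{basic}, it remains to show that $\lambda^2|\Lambda''(\lambda)|\ge c\Lambda(\lambda)$ when $N(\lambda)\ge2$.

In this case $\Lambda\simeq N$ on $[\lambda,\infty)$. Moreover $\rho_\lambda<d(x,y)$ somewhere on $[x,y]$, so $\rho_\lambda<2d(x,y)$ on the whole arc. By \eqref{scale},
\[
cL^\delta\Lambda(\lambda)\le\Lambda(L\lambda)\le CL^{1-\delta}\Lambda(\lambda),\qquad L\ge1.
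\]
Choose a constant $L_1$ with $\Lambda(L_1\lambda)\ge2\Lambda(\lambda)$. Concavity gives $\lambda\Lambda'(\lambda)\ge\Lambda(\lambda)/L_1$. Next choose a constant $L_2$ with $\Lambda(L_2\lambda)\le(L_2-1)\Lambda(\lambda)/L_1$. Since $|\Lambda''|$ is non-increasing, Taylor's formula yields
\[
\tfrac12(L_2-1)^2\lambda^2|\Lambda''(\lambda)|\ge\Lambda(\lambda)+(L_2-1)\lambda\Lambda'(\lambda)-\Lambda(L_2\lambda)\ge\Lambda(\lambda).
\]
The last assertion of the lemma follows from $\lambda\ge1/t$ and \eqref{scale}.
\end{proof}

\begin{lemma}\label{pE}
For all $t,x,y$ we have $p_t(x,y)\simeq\lambda E$.
\end{lemma}

\begin{proof}
By \eqref{asymp} and Lemma \ref{param}, we only need to prove $p_t(x,y)\ge c\lambda g_\lambda(x,y)$ when $\lambda t\le C$. Let $G_t(x,y)=\int_0^tp_s(x,y)ds$. The probability density $s\mapsto e^{-\lambda s}p_s(x,y)/g_\lambda(x,y)$ has mean $t-1/\lambda$. By Markov's inequality it gives mass at least $1/(\lambda t)$ to $[0,t]$. So, for all $t,x,y$,
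\begin{equation}\label{markov}
G_t(x,y)\ge\frac{g_\lambda(x,y)}{\lambda t}.
\end{equation}
It is therefore enough to show that $tp_t(x,y)\ge cG_t(x,y)$ for all $t,x,y$.

If $x=y$, then $1\le\lambda t\le2$ by \eqref{basic}. From \eqref{markov} and Proposition \ref{weyl}(i) we get $g_{1/t}(x,x)/4\le G_t(x,x)\le e\,g_{1/t}(x,x)$. By Lemma \ref{psiest} and \eqref{scale}, there is a constant $L$ with $G_{Lt}(x,x)\ge2G_t(x,x)$. As $p_t(x,x)$ is non-increasing in $t$, this gives $Ltp_t(x,x)\ge G_t(x,x)$.

In general $\Lambda_{x,y}$ is a Bernstein function, so $e^{-\Lambda_{x,y}}$ is the Laplace transform of a positive measure $\eta$ on $[0,\infty)$ \cite[Chapters 1 and 3]{SSV}. By \eqref{product}, for almost every $t$,
\[
tp_t(x,y)=t\int_{[0,t)}p_{t-s}(x,x)\,\eta(ds)\ge\frac1L\int_{[0,t)}G_{t-s}(x,x)\,\eta(ds)=\frac1LG_t(x,y).
\]
Both ends are continuous in $t$, so the inequality holds for every $t$.
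\end{proof}

\subsection{Gradient bounds and Harnack inequalities}

\begin{theorem}\label{doubling}
For all $t,x,y$ we have
\begin{equation}\label{timeder}
\lambda-\frac At\le\partial_t\log p_t(x,y)\le\lambda,
\end{equation}
where $A$ depends only on $D$. For every branch $T$ at $y$ with $x\notin T$,
\begin{equation}\label{spaceder}
\Bigl(1-\frac C{\lambda t}\Bigr)\psi_T(\lambda)\le-\partial_T\log p_t(x,y)\le\psi_T(\lambda).
\end{equation}
If $y$ is regular, then
\begin{equation}\label{geom}
|\partial_y\log p_t(x,y)|\le C\min\{\lambda m(y),1/\rho_\lambda(y)\},
\end{equation}
and the reverse inequality holds, with another constant, when $\lambda t\ge C$.
\end{theorem}

\begin{proof}
The upper bounds in \eqref{timeder} and \eqref{spaceder} are \eqref{upper}. The lower bounds follow from \eqref{asymp}, since $\lambda E/M\simeq p_t(x,y)/(\lambda t)$ by Lemmas \ref{param} and \ref{pE}. The reverse of \eqref{geom} follows from \eqref{spaceder} and Lemma \ref{psiest}.

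For \eqref{geom} we must show that $|\partial_y\log p_t(x,y)|\le C\psi_T(\lambda)$ for both branches $T$ at $y$. Let $\rho=\rho_\lambda(y)$. If $x\notin T$, we use \eqref{spaceder}. If $T\not\subset B(y,\rho/3)$, we use \eqref{upperabs} and Lemma \ref{psiest}.

Suppose finally that $x\in T\subset B(y,\rho/3)$. Then $\rho_\lambda\simeq\rho$ on $T$ and $N(\lambda)\le1$. Hence $\lambda t$, $M$ and $\Lambda_{x,y}(\lambda)$ are bounded, and $p_t(x,y)\simeq\lambda g_\lambda(x,x)\simeq\lambda\rho$. By \eqref{flux} and \eqref{spectral},
\[
|\partial_Tp_t(x,y)|\le\int_T|\partial_tp_t(x,w)|\,d\mu(w)\le C\mu(T)\lambda^2\rho\le C\psi_T(\lambda)\,p_t(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{LiYau}]
For the heat kernel, \eqref{LYtree} follows from \eqref{upper}, \eqref{timeder} and the monotonicity of $\psi_T$.

For $u=P_tf$, both $\partial_t$ and $\partial_T$ commute with the integral $\int p_t(x,y)f(x)d\mu(x)$. For $\partial_t$ this holds because $t\mapsto p_t(\cdot,y)$ is differentiable in $W^{1,2}(X)$. For $\partial_T$, the difference quotients of $p_t(x,\cdot)$ at $y$ converge for each $x$. As functions of $x$ they also converge weakly in $L^2(X,\mu)$, since $P_t$ maps $L^2$ into $\dom\Delta$, and the two limits must agree. Now apply Jensen's inequality to the concave function $\psi_T$ and the probability measure $p_t(x,y)f(x)d\mu(x)/u(t,y)$.

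Finally, for the heat kernel the right side of \eqref{LYtree} is at most $\psi_T(\lambda+A/t)\le(1+A/(\lambda t))\psi_T(\lambda)$. The last assertion follows from \eqref{spaceder} and Lemma \ref{param}.
\end{proof}

As in \cite{LY}, integration along a space-time path gives a Harnack inequality. On the real line the supremum below equals $e^{|x-y|^2/(4(t-s))}$, the optimal factor.

\begin{corollary}
For $u$ as in Theorem \ref{LiYau}, $0<s<t$ and $x,y\in X$,
\[
u(s,x)\le u(t,y)\Bigl(\frac ts\Bigr)^A\sup_{\alpha>0}\,e^{-\alpha(t-s)}\frac{g_\alpha(x,x)}{g_\alpha(x,y)}.
\]
\end{corollary}

\begin{proof}
Let $\gamma$ be the unit speed geodesic from $x$ to $y$, and write $\psi_r=\psi_{T(\gamma(r))}$ and $\Lambda=\Lambda_{x,y}$. Take $\alpha$ with $\Lambda'(\alpha)\le t-s$, and put $\tau(r)=s+\int_0^r\psi_q'(\alpha)\,dq\le t$. The map $t\mapsto u(t,\cdot)$ is $C^1$ with values in $W^{1,2}(X)$, so $\log u(\tau(r),\gamma(r))$ is absolutely continuous and the chain rule applies. Bounding $\psi_r$ in \eqref{LYtree} by its tangent at $\alpha$, we get for almost every $r$
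\[
\frac d{dr}\log\bigl(\tau(r)^Au(\tau(r),\gamma(r))\bigr)\ge\alpha\psi_r'(\alpha)-\psi_r(\alpha).
\]
Since $t^Au(t,y)$ increases in $t$, integration yields $s^Au(s,x)\le t^Au(t,y)e^{\Lambda(\alpha)-\alpha\Lambda'(\alpha)}$. If $\Lambda'(0+)>t-s$, choose $\alpha$ with $\Lambda'(\alpha)=t-s$. Otherwise let $\alpha\to0$.
\end{proof}

\section{Heat kernel gradient bounds in the Vicsek set}

\subsection{Pointwise and \texorpdfstring{$L^p$}{Lp} bounds}

Let $X$ be the unbounded Vicsek set. Here $V(x,r)\simeq r^{d_h}$, so $\rho_\alpha\simeq\alpha^{-1/d_w}$. Lemma \ref{param} reads $\lambda t\simeq1+d(x,y)\lambda^{1/d_w}$. Together with Lemma \ref{psiest}, this gives
\begin{equation}\label{Vparam}
\lambda\simeq\kappa,\qquad M\simeq\kappa t=1+\Bigl(\frac{d(x,y)^{d_w}}t\Bigr)^{\frac1{d_w-1}},\qquad
\psi_T(\alpha)\simeq\min\{\alpha\mu(T),\alpha^{1/d_w}\}.
\end{equation}
In particular, Theorem \ref{LiYau} implies that at all regular points
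\[
|\partial\log u|^{d_w}\le C\Bigl(\partial_t\log u+\frac At\Bigr).
\]

\begin{proof}[Proof of Theorem \ref{Vicsek}]
The pointwise assertions follow from Theorem \ref{doubling} and \eqref{Vparam}. To integrate them we compute the distribution of $m$.

Let $\mathcal S_r$ be the set of regular points $y$ such that each branch at $y$ contains a point at distance $r$ from $y$. Then $m\ge cr^{d_h}$ on $\mathcal S_r$, and $m\le Cr^{d_h}$ at the other regular points. For any $w\in X$, each point of $\mathcal S_r\cap B(w,r/2)$ lies on an arc of length $r$ starting at $w$, hence in $Y_{w,r}$. By \eqref{cutoff}, $\nu(\mathcal S_r\cap B(w,r/2))\le Cr$. On the other hand, the middle third of an arc of length $3r$ starting at $w$ shows that $\nu(\mathcal S_r\cap B(w,2r))\ge r$. By covering and packing,
\[
\nu(\mathcal S_r\cap B(w,R))\simeq r(R/r)^{d_h},\qquad R\ge4r.
\]
So $\nu\{y\in B(w,R):m(y)>sR^{d_h}\}\le CRs^{1/d_h-1}$ for $0<s\le1$, with a matching lower bound for $s\le c$. Let $q=\min\{1,m/R^{d_h}\}$. Integrating against $ps^{p-1}ds$, we obtain
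\begin{equation}\label{count}
\int_{B(w,R)}q^p\,d\nu\simeq R\quad\text{if }p>1-\frac1{d_h},\qquad\int_{B(w,R)}q^p\,d\nu=\infty\quad\text{otherwise}.
\end{equation}

Now take $R=t^{1/d_w}$. Then $q/R\le\min\{\kappa m,\kappa^{1/d_w}\}\le\kappa t\,q/R$. By \eqref{Vbound} and \eqref{HK},
\[
|\partial_yp_t(x,y)|\le Ct^{-1}q(y)\,e^{-cd(x,y)/R}.
\]
Summing \eqref{count} over the balls centered at a maximal $R$-separated set gives the upper bound in \eqref{VLp}. On a ball of radius $R$ whose distance from $x$ is a large fixed multiple of $R$, the reverse of \eqref{Vbound} and \eqref{HK} give $|\partial_yp_t(x,y)|\ge ct^{-1}q(y)$. The remaining assertions follow from \eqref{count}.
\end{proof}

\begin{remark}\label{vanish}
The pointwise lower bound cannot hold for all $t$. Let $y$ be regular, $d=d(x,y)>0$, and suppose that the branch $T$ at $y$ not containing $x$ lies in $B(y,d)$. By \eqref{flux}, $-\partial_Tp_t(x,y)=\partial_tP_t1_T(x)$. This is positive for $t\le cd^{d_w}$ by \eqref{spaceder}. But $P_t1_T(x)\simeq\mu(T)t^{-d_h/d_w}$ for $t\ge d^{d_w}$, so it is negative at some $t\le Cd^{d_w}$. Hence $\partial_yp_t(x,y)=0$ for some $t\simeq d^{d_w}$.
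\end{remark}

\subsection{Hodge heat kernel}

Let $\partial^*$ be the adjoint of $\partial:W^{1,2}(X)\subset L^2(X,\mu)\to L^2(\mathcal S,\nu)$, and let $\vec\Delta=-\partial\partial^*$. Baudoin and Chen \cite[Theorem 4.2]{BC} showed that $e^{t\vec\Delta}$ has an integral kernel $\vec p_t$ with respect to $\nu$, bounded by $Ct^{-1/d_w}$ times an exponential as in \eqref{HK}. We determine its size and sign off the diagonal.

For distinct regular points $x,y$, let $T_x$ be the branch at $x$ not containing $y$, and $T_y$ the branch at $y$ not containing $x$. The sign $\varepsilon(x,y)=-\partial_xd(x,y)\,\partial_yd(x,y)$ records whether the orientations at $x$ and $y$ agree along $[x,y]$.

\begin{theorem}
For every $t>0$ and $\nu\otimes\nu$ almost every $(x,y)$,
\[
\vec p_t(x,y)=\varepsilon(x,y)\,\frac{\psi_{T_x}(\lambda)\psi_{T_y}(\lambda)}\lambda\,p_t(x,y)\Bigl(1+O\Bigl(\frac1{\kappa t}\Bigr)\Bigr).
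\]
In particular,
\[
|\vec p_t(x,y)|\le C\kappa\,\min\{\mu(T_x),\kappa^{-d_h/d_w}\}\,\min\{\mu(T_y),\kappa^{-d_h/d_w}\}\,p_t(x,y),
\]
and the reverse inequality holds, with another constant, when $d(x,y)^{d_w}\ge Ct$.
\end{theorem}

\begin{proof}
Let $I=[a,b]\subset\mathcal S$ be an arc oriented from $a$ to $b$. For $z\in\Omega$ put $f_z=g_z(b,\cdot)-g_z(a,\cdot)$ and $\omega_z=(1_I-\partial f_z)/z$. For $\phi\in W^{1,2}(X)$,
\[
\int\omega_z\,\partial\phi\,d\nu=\frac{\phi(b)-\phi(a)-\eng(f_z,\phi)}z=\int f_z\phi\,d\mu.
\]
Thus $\partial^*\omega_z=f_z$ and $(z-\vec\Delta)\omega_z=1_I$. If $y\notin I$ is regular, then $T_y$ does not depend on $x\in I$. Applying Proposition \ref{weyl}(ii) in $y$ and then in $x$, we get
\[
\omega_z(y)=\int_I\varepsilon(x,y)\,\psi_{T_x}(z)\psi_{T_y}(z)\frac{g_z(x,y)}z\,d\nu(x).
\]
By the Dunford formula for $\vec\Delta$ and Fubini's theorem, for almost every $y\notin I$,
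\[
\int_I\vec p_t(y,x)\,d\nu(x)=\int_I\varepsilon(x,y)\,\Li\bigl[\psi_{T_x}\psi_{T_y}\,g_z(x,y)/z\bigr](t)\,d\nu(x).
\]
Cover $\mathcal S$ by countably many oriented arcs and let $I$ run through their dyadic subarcs. By Lebesgue differentiation the two integrands agree $\nu\otimes\nu$ almost everywhere, and the second is symmetric in $x,y$. We conclude with Lemmas \ref{SP} and \ref{pE}, \eqref{asymp} and \eqref{Vparam}.
\end{proof}

\subsection{The compact Vicsek set}

Let $K$ be the compact Vicsek set, $p_t^K$ its heat kernel and $\lambda_1$ its spectral gap. The function $m$ is now computed in $K$.

\begin{theorem}
For all $t>0$, $x\in K$ and regular $y\in K$,
\[
|\partial_yp_t^K(x,y)|\le Ce^{-\lambda_1t}\min\{\kappa\,m(y),\kappa^{1/d_w}\}\,p_t^K(x,y)\cdot\max\{1,t\}.
\]
The reverse inequality holds, with another constant, when $d(x,y)^{d_w}\ge Ct$.
\end{theorem}

\begin{proof}
For $t\le1$ we have $\lambda\ge1$, so $\rho_\lambda\simeq\lambda^{-1/d_w}$ and $\lambda\simeq\kappa$. Theorem \ref{doubling} then gives both bounds. Since $K$ is bounded, this covers the range $d(x,y)^{d_w}\ge Ct$ once $C$ is large.

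For $t\ge1$ we have $p_t^K\simeq1$ and $\kappa\simeq1/t$, so the claim is that $|\partial_yp_t^K(x,y)|\le Cm(y)e^{-\lambda_1t}$. The spectral theorem gives $|\partial_tp_t^K|\le Ce^{-\lambda_1t}$ on $K\times K$ for $t\ge1$, see \cite[Lemma 5.2]{BC}. We apply \eqref{flux} to the smaller branch at $y$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ASW} M. Aizenman, R. Sims and S. Warzel. Absolutely continuous spectra of quantum tree graphs with weak disorder. \emph{Comm. Math. Phys.} 264 (2006), 371--389.

\bibitem{AST} G. Ascione, M. Savov and B. Toaldo. Regularity and asymptotics of densities of inverse subordinators. arXiv:2303.13890.

\bibitem{AEW} S. Athreya, M. Eckhoff and A. Winter. Brownian motion on $\mathbb R$-trees. \emph{Trans. Amer. Math. Soc.} 365 (2013), 3115--3150.

\bibitem{Ba} M. T. Barlow. Diffusions on fractals. In \emph{Lecture Notes in Math.} 1690, Springer, 1998, 1--121.

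\bibitem{BCC1} F. Baudoin, A. Chen and L. Chen. Riesz transform on eventually Gaussian local trees. arXiv:2609.34331.

\bibitem{BCC2} F. Baudoin, A. Chen and L. Chen. Riesz transform on Ahlfors regular metric trees. arXiv:2609.33858.

\bibitem{BC} F. Baudoin and L. Chen. Heat kernel gradient estimates for the Vicsek set. arXiv:2311.03499.

\bibitem{BCY} F. Baudoin, L. Chen and M. Yang. Korevaar--Schoen and heat kernel characterizations of Sobolev and BV spaces on local trees. arXiv:2505.10177.

\bibitem{BY} F. Baudoin and G. Yang. Li--Yau inequalities on Dirichlet spaces. arXiv:2612.09973.

\bibitem{Bi} P. Biane. On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} 46 (1997), 705--718.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn. \emph{Nonlinear potential theory on metric spaces}. European Mathematical Society, 2011.

\bibitem{Da} H. E. Daniels. Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.} 25 (1954), 631--650.

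\bibitem{DRY} B. Devyver, E. Russ and M. Yang. Gradient estimate for the heat kernel on some fractal-like cable systems and quasi-Riesz transforms. \emph{Int. Math. Res. Not.} (2023), no. 18, 15537--15583.

\bibitem{FHK} P. J. Fitzsimmons, B. M. Hambly and T. Kumagai. Transition density estimates for Brownian motion on affine nested fractals. \emph{Comm. Math. Phys.} 165 (1994), 595--620.

\bibitem{GY} J. Gao and M. Yang. H\"older regularity of harmonic functions on metric measure spaces. arXiv:2407.20789.

\bibitem{GLT} T. Grzywny, \L. Le\.zaj and B. Trojan. Transition densities of subordinators of positive order. arXiv:1812.06793.

\bibitem{Ko} B. Kotschwar. Hamilton's gradient estimate for the heat kernel on complete manifolds. \emph{Proc. Amer. Math. Soc.} 135 (2007), 3013--3019.

\bibitem{LY} P. Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156 (1986), 153--201.

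\bibitem{SSV} R. Schilling, R. Song and Z. Vondra\v cek. \emph{Bernstein functions: theory and applications}. Second edition, De Gruyter, 2012.

\bibitem{Zo} V. M. Zolotarev. \emph{One-dimensional stable distributions}. American Mathematical Society, 1986.

\end{thebibliography}
\end{document}
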